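\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[center]{titlesec}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Jet}{\operatorname{Jet}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On generic and exceptional cohomology of\\ almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
Tan, Wang, Zhang and Zhu showed that the dimension $h_J^-$ of the anti-invariant
cohomology of a closed 4-manifold is zero for generic $J$.
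We prove that on any manifold of dimension at least 4, compact or not, the almost
complex structures that admit a nonzero closed anti-invariant 2-form, even locally,
have infinite codimension. From dimension 6 on, the same holds for invariant 2-forms.
We then study the exceptional structures on closed 4-manifolds.
The conjecture of Draghici, Li and Zhang that $h_J^-\ge3$ forces integrability is false.
We prove instead that if $h_J^-\ge6$, then $J$ is integrable or an open subset is fibred
by $J$-holomorphic tori, and that the number 6 is optimal.

\medskip
\noindent{\bf Keywords} Almost complex manifold $\cdot$ $J$-anti-invariant cohomology
$\cdot$ Jet transversality $\cdot$ Integrability

\section{Introduction}

An almost complex structure $J$ on a manifold $M$ splits the real 2-forms into invariant
and anti-invariant ones. Let $\mathcal Z_J^+$ and $\mathcal Z_J^-$ be the closed forms of
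each kind. Their images $H_J^\pm$ in $H^2(M;\R)$ were introduced by T.-J. Li and W. Zhang
\cite{LZ}, and we write $h_J^\pm=\dim H_J^\pm$. On a closed 4-manifold one has
$H^2(M;\R)=H_J^+\oplus H_J^-$ and $\mathcal Z_J^-\cong H_J^-$ \cite{DLZ1}.

T. Draghici, T.-J. Li and W. Zhang made two conjectures about closed 4-manifolds
\cite[Conjectures 2.4 and 2.5]{DLZ2}. The first says that $h_J^-=0$ for generic $J$.
The second says that $h_J^-\ge3$ only for integrable $J$.

The first conjecture was proved in \cite{DLZ2} when $b^+=1$. In general it was proved by
Q. Tan, H. Wang, Y. Zhang and P. Zhu \cite[Theorem 1.1]{TWZZ}, who showed that
$\{J\mid h_J^-=0\}$ is open and dense. Q. Tan, H. Wang and J. Zhou \cite{TWZ} obtained
generic vanishing among the structures compatible with a symplectic form.
These proofs use self-dual harmonic forms, so they need both compactness and dimension 4.
Concerning the second conjecture, R. Hind and A. Tomassini \cite{HT} showed that it has no
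analogue on $\R^4$ or in dimension 6. On closed 4-manifolds their non-integrable examples,
like those of \cite{DLZ2}, have $h_J^-\le2$.

In this paper we remove both restrictions from the theorem of \cite{TWZZ} and strengthen
its conclusion. We also disprove the second conjecture and find a sharp replacement for it.

Let $\mathcal J$ be the space of almost complex structures on $M$. Let
$\mathcal J_g^{\rm c}$ and $\mathcal J_\omega^{\rm c}$ consist of those compatible with a
given Riemannian metric $g$ and a given symplectic form $\omega$, respectively.
We use the strong $C^\infty$-topology. Saying that a set has infinite codimension will
mean that generic families with any finite number of parameters avoid it
(Definition \ref{def}).

\begin{theo}\label{thm1}
Let $M$ be a manifold of dimension $2n\ge4$, not necessarily compact, and let $\mathcal C$
be $\mathcal J$, $\mathcal J_g^{\rm c}$ or $\mathcal J_\omega^{\rm c}$.
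Let $\mathcal C_0$ be the set of $J\in\mathcal C$ such that on every connected open
subset of $M$:
\begin{itemize}
\item[\rm(a)] every closed $J$-anti-invariant 2-form is zero, and more generally so is
every closed real form of type $(p,0)+(0,p)$ with $2\le p\le n$;
\item[\rm(b)] if $n\ge3$, every closed $J$-invariant 2-form is zero or, when
$\mathcal C=\mathcal J_\omega^{\rm c}$, a constant multiple of $\omega$.
\end{itemize}
Then the complement of $\mathcal C_0$ has infinite codimension.
If $\mathcal C$ is $\mathcal J$ or $\mathcal J_\omega^{\rm c}$, then $\mathcal C_0$
contains an open dense set whose complement has infinite codimension.
\end{theo}

\begin{cor}\label{cor}
Let $M$ be closed, of dimension $2n\ge4$.
\begin{itemize}
\item[\rm(i)] The set $\{J\in\mathcal C\mid\mathcal Z_J^-=0\}$ is open and dense in
$\mathcal C$, and its inclusion in $\mathcal C$ is a weak homotopy equivalence.
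\item[\rm(ii)] If $n\ge3$, then $h_J^+=h_J^-=0$ on an open dense subset of $\mathcal J$.
\item[\rm(iii)] For each $n\ge3$ there is an $M$ for which
$\{J\in\mathcal J\mid h_J^-=0\}$ is not open.
\end{itemize}
\end{cor}

For $n=2$, part (i) contains the generic vanishing theorems of \cite{TWZZ,TWZ}.
Part (iii) shows that the wording of \cite{TWZZ} has to be changed in higher dimensions,
where semi-continuity of $h_J^-$ was already known to fail \cite{AT}.
The closest earlier results to (b) are the obstructions to the local existence of
compatible symplectic forms in dimension at least 6 \cite{Br,Le,MT}.
Statement (b) covers degenerate and indefinite forms too.
The proof of Theorem \ref{thm1} is a dimension count in jet spaces.
Counts of this kind were used for other overdetermined problems in \cite{Kr,KM}.

The next two theorems concern the exceptional set in dimension 4.

\begin{theo}\label{thm2}
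Let $(M,J)$ be a closed connected almost complex 4-manifold with $h_J^-\ge6$.
Then either $J$ is integrable, or a nonempty open subset of $M$ is a smooth fibre bundle
whose fibres are embedded $J$-holomorphic tori. More precisely, the union of such open
subsets is dense in the set where the Nijenhuis tensor is nonzero.
\end{theo}

\begin{theo}\label{thm3}
{\rm(a)} For every $m\ge1$ there is a closed connected almost K\"ahler 4-manifold with
$J$ non-integrable and $h_J^-=m$.

{\rm(b)} The smooth complete intersection of a quadric and a quartic in $\C P^4$ carries a
non-integrable $J$, tamed by a symplectic form, with $h_J^-=5$ and with no embedded
$J$-holomorphic torus of self-intersection zero.
\end{theo}

Thus the second conjecture is false, the tori cannot be left out of Theorem \ref{thm2},
and 6 cannot be lowered. Part (a) also contradicts the integrability criterion for almost
K\"ahler structures announced in the preprint \cite{LU}; the later paper \cite{HT} treats
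the conjecture as open.

Definitions and tools are collected in \S2. Theorem \ref{thm1} and its corollary are
proved in \S3, Theorem \ref{thm2} in \S4, and Theorem \ref{thm3} in \S5.

\section{Definitions and Preliminaries}

Each space $\mathcal C$ in Theorem \ref{thm1} is the space of sections of a fibre bundle
$\mathcal B\to M$. We write $\Jet^k\mathcal B$ for the manifold of $k$-jets of sections.

\begin{defi}\label{def}
A set $\mathcal A\subset\mathcal C$ has \emph{infinite codimension} if, for every compact
manifold $T$, possibly with boundary, the smooth families $(J_t)_{t\in T}$ in $\mathcal C$
that avoid $\mathcal A$ contain a residual, hence dense, subset of the space of all
smooth families.

A set $S\subset\Jet^k\mathcal B$ has \emph{codimension at least $c$} if it is covered by
the images of countably many smooth maps $f:Y\to\Jet^k\mathcal B$ with
$\dim Y\le\dim\Jet^k\mathcal B-c$.
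\end{defi}

We need the following form of Thom's transversality theorem.

\begin{lem}\label{thom}
If $S$ has codimension at least $c>\dim M+\dim T$, then the families with
$j^k_xJ_t\notin S$ for all $(t,x)$ contain a residual set.
If $S$ is closed, they form an open set.
\end{lem}

\begin{proof}
The last assertion is clear. For the first it suffices to prove density when $S=f(Y_0)$,
where $Y_0\subset Y$ is compact and $S$ lies over one chart of $\mathcal B$.
In this chart add $\chi(t,x)P(x)$ to $J_t(x)$. Here $P$ is a small vector-valued
polynomial of degree at most $k$, and $\chi$ is a cut-off function equal to 1 wherever
$(x,J_t(x))$ is near the projection of $S$. The $P$ for which the new family meets $S$ lie
in the image of a smooth map defined on an open subset of $T\times Y$.
Since $\dim(T\times Y)$ is less than the dimension of the space of polynomials,
these $P$ have measure zero.
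\end{proof}

For the rest of this section, $(M,J)$ is a closed connected almost complex 4-manifold with
a Hermitian metric. Put $V=\mathcal Z_J^-$ and $K=\Lambda^{2,0}$.
Elements of $V$ are self-dual and harmonic \cite{DLZ1}, so a nonzero one does not vanish
on an open set \cite{Ba}. We also use the following theorem of L. Bonthrone and W. Zhang.

\begin{prop}[{\cite[Theorem 1.1]{BZ}}]\label{bz}
The zero set of a nonzero $\alpha\in V$ is a finite union of compact irreducible
$J$-holomorphic curves.
\end{prop}

An irreducible curve is the image of a closed connected Riemann surface, its
normalization, under a $J$-holomorphic map that is an embedding off a finite set.

Write $d=\mu+\partial+\bar\partial+\bar\mu$, where $\bar\mu$ has bidegree $(-1,2)$.
For $\alpha\in V\otimes\C$ let $\alpha'$ and $\alpha''$ be the parts of type $(2,0)$ and
$(0,2)$. From $d\alpha=0$ we get
\begin{equation}\label{cr}
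\bar\partial\alpha'=-\mu\alpha'',\qquad d\alpha'=\bar\mu\alpha'-\mu\alpha''.
\end{equation}
If $\alpha$ is real and $\alpha'=f\Omega$ for a local frame $\Omega$ of $K$, the first
equation has the form
\begin{equation}\label{crf}
\bar\partial f=A_1f+A_2\bar f
\end{equation}
with smooth $(0,1)$-forms $A_1,A_2$.

Let $N$ be the Nijenhuis tensor and let $O=\{N\ne0\}$. Since $N$ is skew and antilinear
in each argument, its image over $O$ is a complex line bundle $D\subset TM$, and $N$
induces an isomorphism $K|_O\cong D$. On $(1,0)$-forms, $\bar\mu$ is a constant multiple
of the transpose of $N$. So if $\zeta,\theta$ is a unitary basis of $(1,0)$-forms at
$x\in O$ with $\zeta|_D=0$, then $\bar\mu\zeta=0$ and
\begin{equation}\label{mu}
\bar\mu(\zeta\wedge\theta)=a\,\zeta\wedge\bar\zeta\wedge\bar\theta,\qquad |a|=c_0|N|,
\end{equation}
for a universal constant $c_0>0$.

\begin{lem}\label{sim}
Let $\alpha\in V$, and let $u$ be a $J$-holomorphic map from a connected Riemann surface
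to $M$. Then $\alpha\circ u$ vanishes identically or has isolated zeros.
In the first case the same alternative holds for $(\nabla\alpha)\circ u$.
\end{lem}

\begin{proof}
By the Carleman similarity principle \cite[\S2.3]{MS}, a smooth $\C^r$-valued function
$s$ on a disc with $|\bar\partial s|\le C|s|$ is zero or has isolated zeros.
By \eqref{crf} this applies to $f\circ u$. Now let $Z$ be a $(0,1)$-vector field and
$Y_1,\dots,Y_4$ a local frame. At a zero of $f$, equation \eqref{crf} gives
$Z(Y_jf)=Y_j(Zf)+[Z,Y_j]f=O(|df|)$.
So if $f\circ u=0$, the principle applies to $(Y_1f,\dots,Y_4f)\circ u$.
\end{proof}

\begin{lem}\label{jets}
Let $\alpha\in V$. If $\alpha(x)=0$, then $\nabla\alpha':T_xM\to K_x$ is complex linear.
If $j^1_x\alpha=0$, then the Hessian $Q_\alpha$ of $\alpha'$ at $x$ is complex bilinear,
and $Q_\alpha(D_x,\cdot)=0$ when $x\in O$.
For $x\in O$, the 1-jets at $x$ of elements of $V$ span a space of dimension at most $5$.
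\end{lem}

\begin{proof}
Complex linearity follows from \eqref{crf} and its first derivatives.
Near $x\in O$, equation \eqref{mu} gives $\bar\mu\Omega=\iota_Z\vol$, where $Z$ spans
$D^{1,0}$. The form $d\alpha'=f\bar\mu\Omega-\bar f\mu\bar\Omega$ is closed, so
\[
\Im(Zf+f\operatorname{div}Z)=0 .
\]
If $f(x)=0$, this is one real condition on the complex linear form $df_x$.
Hence the 1-jets span at most $2+3$ dimensions.
If $j^1_xf=0$, differentiating gives $\Im\nabla^2f(Z,v)=0$ for all $v\in T_xM$.
Replacing $v$ by $Jv$ gives $\nabla^2f(Z,\cdot)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Fix one of the following types of real forms: type $(p,0)+(0,p)$ with $2\le p\le n$, or
type $(1,1)$ with $n\ge3$. In the latter case put $p=2$.
For $J\in\mathcal B_x$ let $E_J\subset\Lambda^pT_x^*M$ be the forms of this type.
These spaces form a vector bundle $\mathcal E\to\mathcal B$, of rank $r$ say, with a
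tautological map $\tau:\mathcal E\to\Lambda^pT^*M$.
Call $(J,\alpha)\in\mathcal E_x$ \emph{nontrivial} if $\alpha\ne0$.
For type $(1,1)$ and $\mathcal C=\mathcal J_\omega^{\rm c}$, require
$\alpha\notin\R\omega_x$ instead.

Let $s_j=\binom{2n+j-1}{j}$ be the dimension of the space of real homogeneous polynomials
of degree $j$ on $T_xM$, with $s_j=0$ for $j<0$. For the two kinds of type put,
respectively,
\[
e_j=s_{j-2}-2\binom np\binom{n+j-1}{j},\qquad e_j=2s_{j-1}-s_{j+2}.
\]
In both cases $e_j\sim j^{2n-1}/(2n-1)!$, so $c_k:=e_0+\dots+e_k\to\infty$.
For a subspace $F\subset\Lambda^pT_x^*M$, let $n_j(F)$ be the dimension of the space of
closed $F$-valued forms on the vector space $T_xM$ whose coefficients are homogeneous
polynomials of degree $j$.

\begin{lem}\label{alg}
At a nontrivial $(J,\alpha)\in\mathcal E_x$, the image of the differential of
$\tau|_{\mathcal E_x}$ contains a subspace $F\supset E_J$ with
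$(\dim F-r)s_j-n_j(F)\ge e_j$ for all $j\ge0$.
\end{lem}

\begin{proof}
Give $(T_xM,J)$ the Hermitian metric $g$ or $\omega(\cdot,J\cdot)$, or any Hermitian
metric if $\mathcal C=\mathcal J$. Take unitary coordinates $z^a$ and put $\theta^a=dz^a$.
A small matrix $A$ defines a complex structure with $(1,0)$-forms
$\theta^a+\sum_bA_{ab}\bar\theta^b$. It is $g$-compatible if $A$ is skew and
$\omega$-compatible if $A$ is symmetric. Put $\epsilon=1$ for
$\mathcal J_\omega^{\rm c}$ and $\epsilon=-1$ otherwise.
For $a\ne b$ and $c\in\C$, let $\delta$ be the real derivation with
\[
\delta\theta^a=c\,\bar\theta^b,\qquad\delta\theta^b=\epsilon c\,\bar\theta^a,\qquad
\delta\theta^l=0\quad(l\ne a,b).
\]
Varying $A$ while keeping the coefficients of $\alpha$ fixed shows that the image of the
differential contains $\delta\alpha$. It also contains $E_J$.

We will use the fact that a nonzero homogeneous scalar differential operator of order $l$
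with constant coefficients maps the homogeneous polynomials of degree $j$ onto those of
degree $j-l$. Indeed, its transpose is multiplication by a nonzero polynomial.

\emph{Type $(p,0)+(0,p)$.} Write $\alpha=\phi+\bar\phi$, and let $\iota_a$ denote
contraction with $\partial/\partial z^a$. Choose $a$ with $\iota_a\phi\ne0$, and any
$b\ne a$. For $c\ne0$,
\[
\delta\phi=c\,(\bar\theta^b\wedge\iota_a\phi+\epsilon\,\bar\theta^a\wedge\iota_b\phi)\ne0 .
\]
So for $c=1$ or $c=i$, the form $w=\delta\alpha$ has $w^{p-1,1}\ne0$.
Take $F=E_J\oplus\R w$. Each component of a closed form is $\partial\bar\partial$-closed.
Hence, if $\beta+uw$ is closed and $\beta$ is $E_J$-valued, then
\[
\partial\bar\partial u\wedge w^{p-1,1}=0 .
\]
This second order equation for $u$ is nontrivial, because $p-1<n$ and $1<n$.
So in degree $j$ the function $u$ lies in a space of dimension at most $s_j-s_{j-2}$.
If $u=0$, the $(p,0)$-part of $\beta$ is holomorphic. Therefore
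$n_j(F)\le s_j-s_{j-2}+2\binom np\binom{n+j-1}{j}$.

\emph{Type $(1,1)$.} We may assume
$\alpha=i\sum\lambda_a\theta^a\wedge\bar\theta^a$. Then
\[
\delta\alpha=2\Re\big(ic(\lambda_a-\epsilon\lambda_b)\,\bar\theta^b\wedge\bar\theta^a\big).
\]
Some $\lambda_a-\epsilon\lambda_b$ with $a\ne b$ is nonzero. For $\epsilon=1$ this is
because $\alpha\notin\R\omega$, and for $\epsilon=-1$ it is because $\alpha\ne0$ and
$n\ge3$. After renumbering we may take
$F=E_J\oplus\Re(\C\,\bar\theta^1\wedge\bar\theta^2)$.
If a closed $F$-valued form has $(0,2)$-part $u\,\bar\theta^1\wedge\bar\theta^2$, then
$\partial u/\partial\bar z^3=0$. If $u=0$, the form is $i\partial\bar\partial h$ for a
real homogeneous polynomial $h$ of degree $j+2$.
Therefore $n_j(F)\le2(s_j-s_{j-1})+s_{j+2}$.
\end{proof}

Regard $\mathcal E$ as a bundle over $M$, whose sections are pairs $(J,\alpha)$. Define
\[
\Psi:\Jet^k\mathcal E\to\Jet^{k-1}\Lambda^{p+1}T^*M,\qquad
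j^k_x(J,\alpha)\mapsto j^{k-1}_x\,d\alpha .
\]
Let $Z_k$ be the set of jets with $\Psi=0$ whose value at $x$ is nontrivial, and let $S_k$
be its image in $\Jet^k\mathcal B$.

\begin{prop}\label{codim}
The set $S_k$ has codimension at least $c_k$.
\end{prop}

\begin{proof}
Fix a jet in $Z_k$. Take coordinates $x$ centred at its base point and fibre coordinates
$y$ on $\mathcal E$, and represent the jet by $y(x)$. Choose a subspace $F'$ that
$\partial_y\tau(0,y(0))$ maps isomorphically onto the space $F$ of Lemma \ref{alg}.
Vary $y(x)$ by an $F'$-valued polynomial $P$ of degree at most $k$.
The derivative of $\Psi$ in this direction is
\[
j^{k-1}_0\,d\big(\partial_y\tau(x,y(x))P(x)\big).
\]
Suppose that it vanishes, and let $P_j$ be the lowest homogeneous term of $P$. Then
$\partial_y\tau(0,y(0))P_j$ is a closed $F$-valued form.
So these $P$ form a space of dimension at most $\sum_{j\le k}n_j(F)$.
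The rank of the derivative of $\Psi$ along the fibre is therefore at least
\[
\sum_{j\le k}\big(s_j\dim F-n_j(F)\big)\ \ge\ r\sum_{j\le k}s_j+c_k
\ =\ \dim\Jet^k\mathcal E-\dim\Jet^k\mathcal B+c_k .
\]
By the implicit function theorem, $Z_k$ is locally contained in a submanifold of dimension
at most $\dim\Jet^k\mathcal B-c_k$. Countably many such submanifolds cover $Z_k$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
Now let $S_k$ be the union of the above sets over the finitely many types, and let $c_k$
be the least of the corresponding numbers. Suppose that the $k$-jets of $J$ avoid $S_k$.
Then no local closed form of these types has a nontrivial value at any point.
Also, $d(f\omega)=0$ forces $df=0$. Hence $J\in\mathcal C_0$.
Given $T$, choose $k$ with $c_k>2n+\dim T$ and apply Lemma \ref{thom}.
This proves the first assertion.

If $\mathcal C=\mathcal J$, take any chart $U$ of $M$. If
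$\mathcal C=\mathcal J_\omega^{\rm c}$, take a Darboux chart.
Over $U$ we have $\Jet^k\mathcal B=U\times\mathcal F$ and $S_k=U\times S$.
The set $Z_k$ is defined by polynomial equations and inequalities in the Taylor
coefficients of $J$ and $\alpha$. So $S$ is semialgebraic, by the Tarski--Seidenberg
theorem. The closure of a semialgebraic set is a finite union of submanifolds and has the
same dimension \cite[Chapter 2]{BCR}. Thus $\overline{S_k}$ also has codimension at least
$c_k$. The structures whose $k$-jets avoid $\overline{S_k}$ for some $k$ form an open
subset of $\mathcal C_0$. Its complement has infinite codimension by Lemma \ref{thom}.
\qed

\begin{rem}
For $n=2$ we have $c_6=70-56=14>4$. So on any 4-manifold an open dense condition on the
6-jet of $J$ excludes all local closed anti-invariant forms.
\end{rem}

\noindent{\bf Proof of Corollary \ref{cor}.}
(i) Call the set $\mathcal O$. It contains $\mathcal C_0$, so it is dense.
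The operator $d$ on anti-invariant forms has injective symbol, since the $(2,1)$-part of
$\xi\wedge(\phi+\bar\phi)$ is $\xi^{0,1}\wedge\phi$. Let $P_J^+$ be the projection to
invariant forms. For $J\in\mathcal O$, the elliptic estimate gives
\[
\|\alpha\|_{L^2_1}\le C\big(\|d\alpha\|_{L^2}+\|P_J^+\alpha\|_{L^2_1}\big)
\]
for all 2-forms $\alpha$. If $\alpha\in\mathcal Z_{J'}^-$, then
$P_J^+\alpha=(P_J^+-P_{J'}^+)\alpha$. So $\alpha=0$ when $J'$ is $C^1$-close to $J$,
and $\mathcal O$ is open.

Any continuous map $(D^m,S^{m-1})\to(\mathcal C,\mathcal O)$ can be approximated by a
smooth family, and then by a family in $\mathcal C_0$. Join the original map to this family
by short geodesics in the fibres of $\mathcal B$. Since $\mathcal O$ is open, the homotopy
keeps $S^{m-1}$ in $\mathcal O$. Thus the pair $(\mathcal C,\mathcal O)$ is $m$-connected
for every $m$.

(ii) This is immediate from Theorem \ref{thm1}.

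(iii) The Iwasawa manifold $I$ has an invariant complex coframe with
$d\theta^1=d\theta^2=0$ and $d\theta^3=\bar\theta^1\wedge\bar\theta^2$.
For small real $t$, let $J_t$ have the $(1,0)$-forms
$\theta^1+t\bar\theta^1,\theta^2,\theta^3$.
By Nomizu's theorem \cite{No}, invariant forms compute $H^*(I;\R)$.
So averaging the coefficients of a closed form preserves its class, as well as its type.
The form
$\Re(a\,\theta^1\wedge\theta^2+b\,\theta^1\wedge\theta^3+c\,\theta^2\wedge\theta^3)$
with constant coefficients is closed only if $b=c=0$, and then it equals
$d\Re(a\bar\theta^3)$. Hence $h_{J_0}^-=0$.
For $t\ne0$, the form $\Re((\theta^1+t\bar\theta^1)\wedge\theta^2)$ lies in
$\mathcal Z_{J_t}^-$ and is not the differential of an invariant form.
Hence $h_{J_t}^->0$.
The same holds for the product structures on $I\times\C P^{n-3}$, because there a class of
degree 2 is determined by its restrictions to the two factors. \qed

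\section{Proof of Theorem \ref{thm2}}

We keep the notation of \S2 and assume that $\dim V\ge6$ and $O\ne\emptyset$.

\medskip\noindent\emph{Step 1: $D$ is tangent to a foliation.}
For $x\in O$ let $V_x=\{\alpha\in V\mid j^1_x\alpha=0\}$.
This space is nonzero by Lemma \ref{jets}. On a dense open set its dimension is locally
constant, and there $x\mapsto V_x$ is a smooth map to a Grassmannian.
Differentiate the identity $j^1_x\alpha_x=0$ for local sections $\alpha_x\in V_x$.
This shows that $v\in T_xM$ is in the kernel of the differential of the map exactly when
$Q_\alpha(v,\cdot)=0$ for all $\alpha\in V_x$.
By Lemma \ref{jets} the kernel is $D_x$ or $T_xM$.
It cannot be $T_xM$ on an open set, by unique continuation.
So on a dense open set $O'\subset O$ the map has rank 2 and kernel $D$.
Thus $D$ is involutive on $O'$, and by continuity on $O$.

Fix a small flow box in $O'$ with plaques $L_z$, where $z=(z_1,z_2)$ runs over a disc $B$.
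The space $V_x$ is constant on $L_z$, and we call it $V_z$.
We may assume that $z\mapsto V_z$ is injective. We may also assume that there is a smooth
family $\ell=\ell_z\in V_z$ whose Hessian $Q=Q_\ell$ is nowhere zero on $L_z$.
Write $\ell_a,\ell_{ab}\in V$ for the derivatives of $\ell$ with respect to $z_1,z_2$.
Suppose that $x(z)$ is a smooth map with $j^1_{x(z)}\ell_z=0$, and put
$X_a=\partial x/\partial z_a$. Differentiation gives, at $x(z)$,
\begin{equation}\label{der}
\ell_a=0,\qquad\nabla\ell_a'=-Q(X_a,\cdot),\qquad\ell_{ab}'=Q(X_a,X_b).
\end{equation}
In particular $\ell_1=0$ and $\nabla\ell_1\ne0$ on $L_z$.

\medskip\noindent\emph{Step 2: the plaques lie on compact curves.}
By Lemma \ref{jets}, the set
\[
\{(z,x)\in B\times M\mid\ell_1(x)=0,\ \nabla\ell_1(x)\ne0\}
\]
is a 4-manifold that submerses onto $B$, and its fibres are $J$-holomorphic curves.
Let $W_z$ be the component of the fibre that contains $L_z$. The union $W$ of the $W_z$ is
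open in this manifold, since a path in one fibre can be moved to the nearby fibres.

By Proposition \ref{bz}, some compact irreducible curve $C_z\subset\ell_1^{-1}(0)$ contains
an open piece of $L_z$. Let $u:\Sigma_z\to C_z$ be its normalization.
By Lemma \ref{sim}, $\nabla\ell_1$ has finitely many zeros on $C_z$.
The rest of $C_z$ is connected, and it is open and closed in the fibre, so it equals $W_z$.
We identify $W_z$ with the complement of a finite set in $\Sigma_z$.

Lemma \ref{sim} also shows that the 1-jet of every element of $V_z$ vanishes along $C_z$.
So \eqref{der} holds for all local sections of $W\to B$, and $X_1,X_2$ define smooth
sections of the normal bundle of $W_z$. Since $\nabla\ell_1\ne0$, the quantities $Q$,
$X_1$ and $\ell_{11}'$ are nowhere zero on $W_z$. The kernel of $Q$ is $TW_z$, so
Lemma \ref{jets} gives
\[
TW_z=D\quad\text{on }W_z\cap O .
\]
Contract the first equation of \eqref{cr} with a $(0,1)$-vector tangent to $W_z$.
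The right side vanishes, by \eqref{mu}. Hence, \emph{for every $\alpha\in V\otimes\C$,
$\alpha'$ is a holomorphic section of $u^*K$ over $\Sigma_z$.}

For $\phi\in K$ at a point of $W_z$, put
$\sigma\phi=(\bar\mu\phi)(X_1,X_2,\cdot)|_{TW_z}$.
By \eqref{mu} this is a well-defined $(0,1)$-form on $W_z$.
The bundle map $\sigma$ is smooth, and it is nonzero on $L_z$.
For $\alpha\in V$, equations \eqref{cr} and \eqref{mu} show that the closed form $d\alpha'$
pulls back to $W$ as $dz_1\wedge dz_2\wedge(\sigma\alpha'-\overline{\sigma\alpha'})$.
Therefore
\begin{equation}\label{real}
d(\sigma\alpha')\ \text{is a real 2-form on $W_z$, for every }\alpha\in V .
\end{equation}

\medskip\noindent\emph{Step 3: the base has a complex structure.}
The function $\lambda=X_2/X_1=\ell_{12}'/\ell_{11}'$ is meromorphic on $\Sigma_z$ and is
not real on $L_z$. Moreover $\ell_{22}'=\lambda^2\ell_{11}'$.
We claim that $\lambda$ is constant on $\Sigma_z$.

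Suppose not. Off a finite set, write $\sigma\ell_{11}'=\varphi\,d\bar\lambda$ and
$y=\Im\lambda$. Applying \eqref{real} to $\ell_{11},\ell_{12},\ell_{22}$ gives
\[
\Re\,\partial_\lambda(\lambda^j\varphi)=0,\qquad j=0,1,2 .
\]
The first equation says that $\partial_\lambda\varphi=ia$ with $a$ real.
The other two then say that $\Re\varphi=ay$ and $y\Im\varphi=0$.
So $\varphi=ay$ is real, and
$\partial_\lambda(y^2\varphi)=-iy\varphi+iay^2=0$. Thus $y^2\varphi$ is constant.
As $\lambda:\Sigma_z\to\C P^1$ is onto, $y$ has infinitely many zeros, so the constant is
zero. This contradicts $\sigma\ne0$ on $L_z$ and proves the claim.

So $\lambda$ is a smooth non-real function of $z$ alone.
It defines a complex structure on $B$, and $W\to M$ is a local diffeomorphism.
Shrink $B$ and change coordinates so that $z=z_1+iz_2$ is holomorphic.
Formulas \eqref{der} and \eqref{real} remain valid, and now $X_2=JX_1$ in the normal bundle.

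Put $q=\ell_{11}'$ and let $X$ be the $(1,0)$-part of $X_1$. By \eqref{der},
\[
\ell_{12}'=iq,\qquad(\partial_{\bar z}^2\ell)'=0,\qquad(\partial_{\bar z}^2\ell)''=\bar q
\qquad\text{on }W_z .
\]
Differentiate the middle identity with respect to $\bar z$ along a local section of
$W\to B$, and use \eqref{cr}. This gives
\[
\psi:=(\partial_{\bar z}^3\ell)'=-\nabla_{\bar X}(\partial_{\bar z}^2\ell)'
=\iota_{\bar X}\,\mu\bar q .
\]
By \eqref{mu}, there is a constant $c_1>0$ such that on $W_z$
\begin{equation}\label{psi}
|\psi|=c_1|X_1|\,|N|\,|q|,\qquad\gamma:=\overline{\sigma q}=2i\,\psi(X,\cdot).
\end{equation}
The section $\psi$ is holomorphic on $\Sigma_z$ and nonzero on $L_z$.
Hence $W_z\setminus O$ is finite.

\medskip\noindent\emph{Step 4: $C_z\subset O$ for almost every $z$.}
If $W_z$ and $W_{z'}$ meet at a point of $O$, they share an open piece of a leaf.
Then $V_z=V_{z'}$ by Lemma \ref{sim}, so $z=z'$. Thus $W\to M$ is injective off a null set.
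Its Jacobian is $|X_1|^2$ with respect to $dA\,dz_1dz_2$, where $dA$ is the area on $W_z$.
Since $M$ has finite volume, Fubini's theorem gives
\begin{equation}\label{L2}
\int_{W_z}|X_1|^2\,dA<\infty
\end{equation}
for almost every $z$. Fix such a $z$.

Applying \eqref{real} to $\ell_{11}$ and $\ell_{12}$ gives $d(\sigma q)=0$.
So $\gamma$ is a nonzero holomorphic 1-form on $W_z$.
It is square integrable by \eqref{psi} and \eqref{L2}, so it extends holomorphically to
$\Sigma_z$. For $\alpha\in V$, the function $f=\alpha'/q$ is meromorphic on $\Sigma_z$.
Write $df=\kappa\gamma$ with $\kappa$ meromorphic. By \eqref{real}, the form
$df\wedge\bar\gamma=\kappa\,\gamma\wedge\bar\gamma$ is real.
So $\kappa$ takes imaginary values and is constant.
Then $df$ has no poles, and $f$ is constant.

By linearity $\psi/q$ is constant. So by \eqref{psi}, $|X_1||N|$ is a positive constant on
$W_z$. Suppose that $N\circ u$ vanishes at a point of $\Sigma_z$.
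In a coordinate $w$ centred there, $|du|$ is comparable to $|w|^{m-1}$ for some $m\ge1$.
Since $N$ is Lipschitz, $|N\circ u|\le C|w|^m$.
Then $|X_1|^2|du|^2\ge c|w|^{-2}$ with $c>0$, which contradicts \eqref{L2}.
Hence $C_z\subset O$.

\medskip\noindent\emph{Step 5: the leaves are tori.}
For such a $z$, the map $u$ is a nonconstant holomorphic map from $\Sigma_z$ into a leaf
of $D$. So it is onto, and $C_z$ is a compact leaf.
By Lemma \ref{sim} and the injectivity of $z\mapsto V_z$, no leaf contains two different
plaques of our flow box. So $C_z$ has trivial holonomy.
By Reeb's stability theorem, it has a saturated neighbourhood that is foliated as a
product with a disc. In particular its normal bundle is trivial, so
$\chi(C_z)=-K\cdot C_z$. On the other hand, $K|_O\cong D$ gives $\chi(C_z)=K\cdot C_z$.
Thus $C_z$ is a torus. The flow box was an arbitrary small one in $O'$, so these product
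neighbourhoods have dense union in $O$. \qed

\section{Proof of Theorem \ref{thm3}}

\noindent{\bf Proof of (a).}
Let $\Sigma$ be a closed Riemann surface of genus $\lceil m/2\rceil$, with area form
$\omega_\Sigma$. Choose a closed 1-form $\beta$ with integer periods and a positive
function $\rho$ on $\Sigma$ as follows.
If $m$ is even, take $\beta=0$ and $\rho$ nonconstant.
If $m$ is odd, take $\beta$ not exact and $\rho=1$.
Let $M$ be the circle bundle over $\Sigma\times\R/\mathbb Z$ with a connection form
$\theta$ such that $d\theta=\beta\wedge ds$, where $s$ is the coordinate on $\R/\mathbb Z$.

Let the $(1,0)$-forms of $J$ be spanned by those of $\Sigma$ and by
$\vartheta=ds+i\rho\,\theta$. Then $J$ is compatible with the symplectic form
$\omega=\omega_\Sigma+ds\wedge\theta$. It is not integrable, because
\[
(d\vartheta)^{0,2}=\tfrac12(i\rho\beta-d\log\rho)^{0,1}\wedge\bar\vartheta\not\equiv0 .
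\]

For a real 1-form $b$ on $\Sigma$, the form
\[
\rho^{-1}\Im\big((b+i{*b})\wedge\vartheta\big)=b\wedge\theta+\rho^{-1}{*b}\wedge ds
\]
is anti-invariant. It is closed if and only if $db=0$ and
$d(\rho^{-1}{*b})=b\wedge\beta$. Put $b=b_0+df$ with $b_0$ closed. The equation becomes
\[
d(\rho^{-1}{*df})-df\wedge\beta=b_0\wedge\beta-d(\rho^{-1}{*b_0}).
\]
The operator on the left is elliptic of index zero. By the maximum principle its kernel is
the constants. Its image therefore consists of all 2-forms with integral zero.
So each class $[b_0]$ with $\int_\Sigma b_0\wedge\beta=0$ contains a solution.
These classes form a space of dimension $m$, and hence $h_J^-\ge m$.

The Gysin sequence gives $b_1(M)=m+2$. As a circle bundle, $M$ has zero Euler
characteristic and signature. So $b^+=b_1-1=m+1$.
Since $\omega$ is self-dual, harmonic and orthogonal to $\mathcal Z_J^-$, we get
$h_J^-\le b^+-1=m$. \qed

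\medskip
For (b) we use the real lines that are tangent to a real quartic threefold at two
conjugate points. The construction is suggested by the Abel--Jacobi construction of
2-forms on varieties of lines, as in Beauville and Donagi \cite{BD}.
The proof is a direct computation and uses no result from that theory.

\medskip\noindent{\bf Proof of (b).}
Write $x\cdot y=\sum x_jy_j$ on $\C^5$. Choose a real quartic form $G$ such that
\begin{itemize}
\item $S=\{[p]\in\C P^4\mid p\cdot p=G(p)=0\}$ is a smooth complete intersection;
\item at some $[p_0]\in S$, the vectors $p_0$, $\nabla G(p_0)$ and their conjugates are
linearly independent.
\end{itemize}
The second condition is open in $G$. It holds for the real polynomial
$\Re((x_1-ix_2)^3(x_3+ix_4))$ at $p_0=(1,i,0,0,0)$.
By Bertini's theorem, a generic small real perturbation satisfies both conditions.

For small real $\varepsilon$, define $X_\varepsilon\subset\C P^4$ by
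\[
p\cdot p=-\varepsilon\kappa,\qquad G(p)=-\varepsilon\kappa^2,\qquad\text{where }
\kappa=\frac{\nabla G(p)\cdot\bar p}{4|p|^2}.
\]
These are smooth sections of $\mathcal O(2)$ and $\mathcal O(4)$.
By transversality, the $X_\varepsilon$ form a smooth family of closed 4-manifolds with
$X_0=S$. Put $F(x)=(x\cdot x)^2+\varepsilon G(x)$ and $\nu=\nabla G(p)-4\kappa p$.
On $X_\varepsilon$ we have $\nu\ne0$ and
\[
F(p)=0,\qquad\nabla F(p)=\varepsilon\nu,\qquad\nu\cdot\bar p=0 .
\]
Since $F$ is real, it follows that $F(p+t\bar p)=c(p)t^2$ for $t\in\C$, with $c(p)$ real.
For $\varepsilon=0$ we have $c(p)=4|p|^4$. So the condition $c(p)=4$ defines a circle
bundle $\tilde X_\varepsilon\subset\C^5$ over $X_\varepsilon$, on which
\begin{equation}\label{bit}
F(p+t\bar p)=4t^2 .
\end{equation}

On $\tilde X_\varepsilon$, the vectors $p$, $\bar p$ and the values of $dp$ lie in the
hyperplane $\{x\mid\nu\cdot x=0\}$. This is clear for $\varepsilon\ne0$, and it follows for
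$\varepsilon=0$ by continuity. Hence the complex 2-form
\[
\varphi(Y,Z)=\det\big(p,v,\bar p,dp(Y),dp(Z)\big),\qquad\nu\cdot v=1,
\]
does not depend on the choice of $v$, and it is decomposable.
The $\C^5$-valued form $\Phi=p\,\varphi$ is horizontal and invariant under the circle
action. So it descends to $X_\varepsilon$, and it depends smoothly on $\varepsilon$.

For $\varepsilon=0$, the matrix of the covectors $p$, $\nabla G(p)$ on the vectors $v$,
$\bar p$ has determinant $-1$. So the components of $\Phi$ are, up to a constant, the
Poincar\'e residues that form the standard basis of
$H^0(S,K_S)=H^0(S,\mathcal O(1))$. It follows that for small $\varepsilon$ the form
$\varphi$ spans the canonical bundle of an almost complex structure $J_\varepsilon$ on
$X_\varepsilon$, close to the complex structure of $S$.
The five components of $\Re\Phi$ are $J_\varepsilon$-anti-invariant and linearly
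independent.

Define 3-forms $B_0,\dots,B_3$ on $\tilde X_\varepsilon$ by
\[
\sum_jt^jB_j(Y_1,Y_2,Y_3)=\det(p,\bar p,\xi Y_1,\xi Y_2,\xi Y_3),\qquad\xi=dp+t\,d\bar p .
\]
Then $B_0=0$, since its five columns lie in a hyperplane.
Conjugation interchanges the first two columns, so $\overline{B_1}=-B_2$.
We claim that for $\varepsilon\ne0$
\begin{equation}\label{dPhi}
d\Phi=\frac\varepsilon8\,(pB_2+\bar pB_1).
\end{equation}

Let $E$ be the Euler field on $\C^5$, let $\vol=dx_1\wedge\dots\wedge dx_5$, and put
$\varpi=\iota_E\vol$. Near a given point of $\tilde X_\varepsilon$ choose $j$ with
$\partial_jF\ne0$, and put
\[
Y=(\partial_jF)^{-1}\partial_j,\qquad\eta=x\,\iota_Y\varpi .
\]
The holomorphic $\C^5$-valued 3-form $\eta$ satisfies $\iota_E\eta=0$ and
$\mathcal L_E\eta=2\eta$. So $\iota_E$ annihilates $2F\,d\eta-dF\wedge\eta$, which is
therefore a multiple of $\varpi$. From $dF\wedge\varpi=4F\vol$ we get
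$dF\wedge\iota_Y\varpi=\varpi-4F\iota_Y\vol$. Hence
\[
2F\,d\eta-dF\wedge\eta=(-x+FH)\,\varpi
\]
with $H$ holomorphic. Pull back to $\tilde X_\varepsilon\times\C$, near $t=0$, by the map
$x=p+t\bar p$. By \eqref{bit},
\[
d(\eta/t)=\frac{(-p-t\bar p+4t^2H)\,\varpi}{8t^3}.
\]
Consider forms $\beta_1+dt\wedge\beta_2$, where $\beta_1,\beta_2$ are forms on
$\tilde X_\varepsilon$ that are meromorphic in $t$ with poles only at $t=0$.
Let $\Res$ denote the coefficient of $t^{-1}$ in $\beta_2$. Then $\Res d=-d\Res$.
We have $\Res(\eta/t)=\Phi/\varepsilon$, and the $dt$-component of $\varpi$ is
$\sum t^jB_j$. Taking residues and using $B_0=0$ gives \eqref{dPhi}.

The right side of \eqref{dPhi} is purely imaginary. So $\Re\Phi$ is closed, and
$h^-_{J_\varepsilon}\ge5$.

Let $T\subset\C^5$ be the tangent space at $p_0$ of the cone over $S$.
The choice of $p_0$ gives $T+\overline T=\C^5$, and $\bar p_0\notin T$.
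So $\det(p_0,\bar p_0,v_1,v_2,\bar v_3)\ne0$ for some $v_1,v_2,v_3\in T$.
This determinant is a value of $B_1$ for $\varepsilon=0$, on two vectors of type $(1,0)$
and one of type $(0,1)$. Hence $B_1\not\equiv0$ for small $\varepsilon$.
Since $p$ and $\bar p$ are independent, $d\Phi\not\equiv0$ for small $\varepsilon\ne0$.
If $J_\varepsilon$ were integrable, \eqref{cr} would give $d\Phi=0$.
So $J_\varepsilon$ is not integrable.

Finally, for small $\varepsilon$ the Fubini--Study form tames $J_\varepsilon$, and its
class is a positive multiple of $c_1(K)$. So $K\cdot C>0$ for every compact
$J_\varepsilon$-holomorphic curve $C$. By the adjunction formula there is no embedded
$J_\varepsilon$-holomorphic torus of self-intersection zero.
Theorem \ref{thm2} now gives $h^-_{J_\varepsilon}=5$. \qed

\end{document}
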